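\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \ve {\varepsilon}
\def \vt {\vartheta}
\def \vp {\varphi}
\def \la {\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mtheorem}{Main Theorem}

\title{Chaos and uniqueness in the anisotropic Kepler problem at every mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar anisotropic Kepler problem at negative energy, for an arbitrary mass ratio $\mu>1$. The chaotic motions found by Gutzwiller and Devaney come from spiralling near collision, which occurs only if $\mu>9/8$. We prove that the flow has positive topological entropy for every $\mu>1$, thus settling the weakly anisotropic range. We also prove, again for every $\mu>1$, Gutzwiller's uniqueness conjecture for all binary codes without isolated symbols, and the hyperbolicity of the corresponding periodic orbits. The proofs combine the collision arcs asymptotic to the minimal central configuration, a blow-up argument, Sundman's monotonicity formula and some exact Sturm comparison identities.
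\end{abstract}

\maketitle

\section{Introduction and main result}

The anisotropic Kepler problem was introduced by Gutzwiller to describe an electron bound to an impurity in a semiconductor. It has become a basic example of chaos produced by a singularity (see \cite{G71,G73,D,CL}, and \cite{BCT2} for several centres). Its classical theory leaves out weak anisotropies, and it provides trajectories without telling whether they are unique. We address both questions. To state the result, we first recall the equations and the coding of their solutions.

The Hamiltonian is $p_x^2/(2\mu)+p_y^2/2-1/r$, where $r^2=x^2+y^2$ and $\mu>1$ is the \emph{mass ratio}. Setting $\ve=\mu^{-1/2}$, $P=\ve p_x$ and $p=p_y$, the equations read
\begin{equation}\label{eq:motion}
\dot x=\ve P,\qquad \dot y=p,\qquad \dot P=-\ve x/r^3,\qquad \dot p=-y/r^3 .
\end{equation}
By homogeneity all negative energy shells are equivalent, and we work on
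\begin{equation}\label{eq:energy}
P^2+p^2+1=2/r .
\end{equation}
In the variables $(x/\ve,y)$ this is a Newtonian system with unit mass and a potential homogeneous of degree $-1$. The \emph{light axis} $x=0$ gives the minimal central configurations, and the \emph{heavy axis} $y=0$ the maximal ones. The system is reversible and invariant under the reflections in the axes. We discard the trajectories contained in an axis.

A \emph{crossing} is an instant at which $y=0$. Up to reflection in the heavy axis, it is determined by Gutzwiller's coordinates $X=x(1+P^2)$ and $u=\arctan P$, which range over
\[
\Sigma=\Sigma^+\cup\Sigma^-,\qquad \Sigma^\pm=\{0<\pm X<2,\ |u|<\pi/2\}.
\]
The map $F$ from one crossing to the next is defined unless a collision occurs first. It preserves $dx\wedge dP=dX\wedge du$, and $F^{-1}=\mathcal RF\mathcal R$, where $\mathcal R(X,u)=(X,-u)$. If all the iterates of $\zeta\in\Sigma$ are defined, its \emph{code} is the sequence $(\sigma_j)_{j\in\Z}$ of signs such that $F^j\zeta\in\Sigma^{\sigma_j}$. A symbol $\sigma_j$ is \emph{isolated} if it differs from both $\sigma_{j-1}$ and $\sigma_{j+1}$.

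For $\mu>9/8$, Gutzwiller \cite{G77} and Devaney \cite{D} constructed trajectories with prescribed codes. The threshold is inherent in their method. On McGehee's collision manifold \cite{McG}, the equilibria associated with the heavy axis are foci exactly when $\mu>9/8$. For $1<\mu\le 9/8$ they are nodes, and the spiralling disappears (see \cite{CL}). As far as we know, chaos has not been proved in this range. The known obstructions to meromorphic integrability \cite{AER} concern the complexified system.

Gutzwiller also conjectured that the code determines the trajectory \cite{G73}. Extensive computations support this at $\mu=5$ \cite{SSK}, but we know of no proof at the ratios of silicon and germanium, $\mu\approx4.8$ and $\mu\approx19.5$. For small $\mu$ the conjecture fails numerically. Broucke \cite{Br} found stable orbits with the periodic codes $({+}{-}{-})$ and $({+}{-}{+}{+}{-})$. The first is stable below $\mu\approx1.747$, where it shares its code with unstable orbits \cite{CH,SSK}. Both codes contain an isolated symbol, and part $(ii)$ below shows that this is necessary.

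\begin{mtheorem}
Let $\mu>1$.
\begin{itemize}
\item[$(i)$] There is a hyperbolic periodic orbit $\gamma$, orthogonal to both axes, whose stable manifold crosses topologically the unstable manifold of the reversed orbit along a brake orbit. The energy shell contains a compact, collision-free invariant set on which the flow has positive topological entropy.
\item[$(ii)$] A sequence without isolated symbols is the code of at most one point of $\Sigma$. If such a point exists and the sequence is periodic, its trajectory is a hyperbolic periodic orbit.
\end{itemize}
\end{mtheorem}

\begin{remark}
A brake orbit is one that comes to rest at some instant. The orbit $\gamma$ is the fundamental orbit of \cite{G71}. No smallness or largeness assumption on $\mu-1$ is made. Part $(ii)$ is not the whole conjecture: we return to the remaining codes in Section~\ref{sec:rest}.
\end{remark}

Our starting point is the work of Barutello, Canneori and Terracini \cite{BCT1}. They describe the collision arcs asymptotic to a minimal central configuration, and they control nearby arcs by rescaling them to zero energy and applying Sundman's monotonicity formula. We use this scheme, though not the minimality of the arcs, for a different purpose. Here the collision arcs separate the symbols, and blow-up and monotonicity decide on which side a given orbit falls. The same rescaling, once linearized, yields explicit comparison functions for the variational equation. These give invariant cones, which we exploit as in Wojtkowski \cite{W}. A monotone ordering of the codes was obtained, with numerical input, in \cite{SSK}.

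Section~\ref{sec:arcs} deals with the arcs between crossings and their collision limits. Section~\ref{sec:lin} studies the linearized flow, and Section~\ref{sec:stable} the stable manifold of $\gamma$. The Main Theorem is proved in Section~\ref{sec:main}.

\section{Collision arcs and their neighbours}\label{sec:arcs}

Write $x=rc$ and $y=rs$, with $c=\cos\vp$ and $s=\sin\vp$, and set
\[
k=1-\ve^2,\qquad g=c^2+\ve^2s^2,\qquad L=r^2\dot\vp=xp-\ve yP,\qquad \Pi=xP+\ve yp .
\]
From \eqref{eq:motion}-\eqref{eq:energy} we obtain
\begin{equation}\label{eq:L}
\dot L=-kcs/r,\qquad \dot\Pi=\ve(1/r-1),\qquad |L|\le\sqrt{2r}.
\end{equation}
While $y>0$ the momentum $p$ decreases, and we may take it as independent variable:
\begin{equation}\label{eq:p}
\frac{dc}{dp}=L,\qquad \frac{dL}{dp}=kx,\qquad \frac{dP}{dp}=\frac{\ve c}{s}.
\end{equation}
We shall also use the function $\Phi=P+\ve s/L$, for $L\neq0$, and the function $A=L^2/x+2k(1-c)$, for $x>0$. When $\mu=1$, the former is a component of Hamilton's conserved vector. They satisfy
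\begin{equation}\label{eq:mono}
\dot\Phi=\frac{k\ve cs^2}{rL^2},\qquad \dot A=-\frac{\ve PL^2}{x^2}.
\end{equation}

\subsection{The three types of arcs}

An \emph{arc} is the piece of trajectory from a crossing to the next crossing, or to a collision. By symmetry we may assume that $y>0$ on it. A \emph{turning point} is an instant at which $L=0$.

\begin{lemma}\label{lem:types}
An arc lasts at most $\pi\sqrt8$. If it starts with $x>0$, it is of one of the following types:
\begin{itemize}
\item[$(a)$] $x$ stays positive, there is exactly one turning point, and the arc ends at a crossing;
\item[$(b)$] $L$ stays positive, $x$ changes sign exactly once, and the arc ends at a crossing;
\item[$(c)$] $x$ and $L$ stay positive, and the arc ends in a collision, with $\vp\to\pi/2$ and $p\to-\infty$.
\end{itemize}
Types $(a)$ and $(b)$ persist under small changes of the initial crossing.
\end{lemma}
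\begin{proof}
Since $r\le2$, we have $\ddot y\le-y/8$, which bounds the duration. By \eqref{eq:energy} the function $r^{3/2}$ is Lipschitz in time, so a solution can only cease to exist by collision.

Initially $L>0$, and $L$ decreases while $x>0$. If $L$ vanishes before $x$ does, then $\vp$ decreases afterwards and $|L|$ increases. If $x$ vanishes first, then $L$ increases afterwards. In both cases the bound in \eqref{eq:L} excludes a collision, and we get $(a)$ or $(b)$. The functions $x$ and $L$ cannot vanish together off the light axis solutions. Persistence follows from the transversality of the final crossing.

Otherwise a collision occurs at some time $T$, and $\vp$ increases to a limit not exceeding $\pi/2$. Suppose the limit is smaller. From $r\le C(T-t)^{2/3}$ and \eqref{eq:L} we get $L\ge C^{-1}(T-t)^{1/3}$. Then $\dot\vp\ge C^{-1}(T-t)^{-1}$, which is absurd. Finally, $dP/dp$ is bounded near $T$ and $P^2+p^2\to\infty$, so $p\to-\infty$.
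\end{proof}

We use the same names for the mirror images of these arcs. The proof also shows that a solution always reaches a crossing after a turning point, or after meeting the light axis.

\begin{lemma}\label{lem:fall}
Let a solution meet the light axis with $y>0$, $P=P_1>0$ and $p=p_1$. At the next crossing, $(x,P)=(x^+,P^+)$ satisfies
\[
\frac{P_1^2-1-p_1^2}{2P_1}\le P^+\le P_1-\frac{\ve}{\sqrt{2x^+}},\qquad x^+\le\pi\sqrt8\,\ve P_1 .
\]
If $p_1<0$, then also $x^+\le2\ve P_1/|p_1|^3$.
\end{lemma}
\begin{proof}
The function $\Phi$ increases, and the first inequality compares its initial and final values. Since $|L|$ increases,
\[
P_1-P^+=\ve\int_0^{\pi/2}\frac{c\,d\vp}{|L|}\ge\frac{\ve}{\sqrt{2x^+}}.
\]
The bounds on $x^+$ follow from the concavity of $x(t)$ and $y(t)$, as $y\le2/p_1^2$ initially.
\end{proof}

\begin{lemma}\label{lem:near}
Let $\zeta_n\to\zeta$ in $\Sigma^+$. Assume that the arc from $\zeta$ is of type $(c)$, while those from $\zeta_n$ are not. Then $x\to0$ at their final crossings. Moreover:
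\begin{itemize}
\item[$(i)$] if they are of type $(a)$, then $\vp\to\pi/2$ at their turning points;
\item[$(ii)$] if they are of type $(b)$, then $p\to-\infty$ on the light axis and $P\to+\infty$ at the final crossings.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\delta>0$ and a time $t_0$ at which the collision arc has $r<\delta$, $c/s<\delta$ and $p<-1/\delta$. For large $n$ the other arcs satisfy the same inequalities at $t_0$, with $L>0$ until then. They end within a further time $\delta^2$, so $x\to0$ at their ends. Claim $(i)$ and the first claim in $(ii)$ follow from the monotonicity of $\vp$ and $p$.

Let $P_1,p_1$ be the momenta on the light axis. By \eqref{eq:p} we have $|P_1|\le C_\delta+\delta|p_1|$, so $P_1=o(p_1)$. The mirror image of Lemma~\ref{lem:fall} shows that the final value of $P$ is at least
\[
-|P_1|+\tfrac12\big(\ve|p_1|^3/|P_1|\big)^{1/2}\to+\infty.\qedhere
\]
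\end{proof}

\subsection{Comparing consecutive arcs}

Consider a crossing with $x=x_*>0$, $p=p_*>0$ and $P=-a<0$. We mark with a tilde the solution that starts from the same point with $P=a$ and $p=p_*$. It is the preceding arc, reflected and run backwards. As functions of $p$, both $c$ and $\tilde c$ have value $1$ and slope $x_*p_*$ at $p_*$. As long as $\tilde P\ge0$ and $x\geq0$, we have $x\le x_*\le\tilde x$, and \eqref{eq:p} gives
\begin{equation}\label{eq:gap}
\tilde c(p)-c(p)=k\int_p^{p_*}(q-p)\big(\tilde x(q)-x(q)\big)\,dq\ge0 .
\end{equation}

\begin{lemma}\label{lem:runs}
Consider a crossing with $x>0$, preceded by an arc of type $(a)$.
\begin{itemize}
\item[$(i)$] If $P\ge0$ at the crossing, then $X>2\ve^2$.
\item[$(ii)$] Suppose that the following arc, with $y>0$, meets the light axis with $p=p_1\ge0$ and $P=-P_1$. Let $a$ be the value of $\max\{-P,0\}$ at the crossing. Then $(P_1-a)^2\le1+a^2$.
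\end{itemize}
\end{lemma}
\begin{proof}
At the turning point $A<2k$, and at the crossing $A=2-X$. In case $(i)$, $A$ decreases between the two by \eqref{eq:mono}, which proves the claim.

For $(ii)$, consider the time interval containing the crossing on which $x>0$. If $P$ vanishes in it, then $A$ attains its minimum there, with value $c(rp^2-2k)+2k$. Hence $rp^2<2k$, that is,
\begin{equation}\label{eq:zero}
\ve^2(1+p^2)<1\quad\text{when }P=0 .
\end{equation}
Next, $c$ is convex on $[p_1,p_*]$ and $c(p_1)=0$. We bound $c$ by its chord and use $p_1\ge0$. For $p_0\in(p_1,p_*]$ this gives
\begin{equation}\label{eq:chord}
K(p_0):=P(p_0)+P_1=\ve\int_{p_1}^{p_0}\frac cs\,dp\le\frac{\ve p_0\,c(p_0)}{1+s(p_0)} .
\end{equation}

If $a=0$, then $P$ vanishes at some $p_0\in(p_1,p_*]$, and \eqref{eq:zero}-\eqref{eq:chord} give $P_1<1$.

Let $a>0$. As long as $\tilde P\ge0$, \eqref{eq:gap} and \eqref{eq:p} imply $-P-a\le a-\tilde P\le a$. If this holds down to $p_1$, then $0\le P_1-a\le a$ and we are done. Otherwise $\tilde P(p_0)=0$ for some $p_0\in(p_1,p_*)$, and $0\le P_1-a\le a+K$, with $K=K(p_0)$. Evaluate the quantities with a tilde at $p_0$. We have $\tilde L=\tilde r\tilde cp_0>0$, and $\tilde L>0$ on all of $[p_0,p_*]$ by \eqref{eq:p}. The monotonicity of $\Phi$, together with \eqref{eq:gap} and \eqref{eq:chord}, yields
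\[
a\le\frac{\ve\tilde s}{\tilde r\tilde cp_0},\qquad K\le\frac{\ve p_0\tilde c}{1+\tilde s}.
\]
Since $2/\tilde r=1+p_0^2$, \eqref{eq:zero} gives
\[
2aK+K^2\le\frac{\ve^2(1+p_0^2)\tilde s+\ve^2p_0^2(1-\tilde s)}{1+\tilde s}<1.\qedhere
\]
\end{proof}

\subsection{Blow-up and Sundman's function}

We now describe the orbits that turn close to one of the axes. After a turning point with $\vp\in(-\pi/2,0)$ we have $L>0$, and the next crossing takes place at $\vp=0$.

\begin{lemma}\label{lem:light}
There is $\delta>0$ with the following property. Let a solution have a turning point with $P\le0$ and $\vp\in(-\pi/2,-\pi/2+\delta)$. Then $P<0$ at the next crossing, and the following arc meets the light axis with $p>0$.
\end{lemma}
\begin{proof}
The first claim holds because $P$ decreases while $x>0$. Suppose that the second fails along a sequence of solutions whose values $c_0$ of $c$ at the turning point tend to $0$. We use the notation of \eqref{eq:gap}. The solution with a tilde reaches its turning point at some $p_0\ge0$, and $\tilde P\ge0$ until then. By assumption $x\ge0$ on $[p_0,p_*]$, so
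\begin{equation}\label{eq:gap2}
c_0\ge k\int_{p_0}^{p_*}(q-p_0)\big(x_*-x(q)\big)\,dq .
\end{equation}

Divide lengths by $x_*$ and time by $x_*^{3/2}$. This preserves \eqref{eq:motion} and \eqref{eq:gap2}, and replaces the constant $1$ in \eqref{eq:energy} by a number tending to $0$. In the new units $x_*=1$ and $p_*\le\sqrt2$. Since $\tilde r\ge1/c_0$ at the turning point, $p_0\to0$.

By convexity, $\tilde c(q)\ge1-p_*(p_*-q)$. Taking $q=p_0$ gives $p_*^2\ge1-c_0$. The same bound shows that $a\ge\ve\int_{p_0}^{p_*}\tilde c\,dq$ stays away from $0$. Along a subsequence, the arcs therefore converge on a short time interval to a zero-energy solution leaving $(1,0)$ with $P<0$ and $p>0$. The right-hand side of \eqref{eq:gap2} then has a positive lower bound, a contradiction.
\end{proof}

\begin{lemma}\label{lem:heavy}
There is $\delta>0$ with the following property. Let a solution start at rest with $\vp\in(-\delta,0)$, and let the arc after its first crossing be of type $(b)$. Then $\Pi<0$ both when this arc meets the light axis and at its end.
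\end{lemma}
\begin{proof}
Let $(\varrho,\vt)$ be the polar coordinates of $(x,\ve y)$. Consider Sundman's function $V=\Pi/\sqrt\varrho$, and set $\Lambda=L/\sqrt\varrho$. Then
\[
V^2+\Lambda^2=2\sqrt g-\varrho,\qquad \dot\vt=\ve\varrho^{-3/2}\Lambda,\qquad \dot V=\tfrac\ve2\varrho^{-3/2}(\Lambda^2-\varrho).
\]
Write $V=\sqrt2\sin\chi$, with $|\chi|<\pi/2$. Since $g\le1$, while $L>0$ we have
\[
\frac{d\chi}{d\vt}\le\frac12\left(\frac{2\sqrt g-V^2}{2-V^2}\right)^{1/2}\le\frac12\,g^{1/4}.
\]
The function $g$ depends only on $\vt$, and $\frac12\int_0^\pi g^{1/4}d\vt=\pi/2-2\delta_0$ for some $\delta_0>0$.

Along the fall from rest on the heavy axis, $\chi\to-\pi/2$. If $\delta$ is small, there is thus a time at which our solution has $\chi<-\pi/2+\delta_0$, with $|\vt|<\delta_0$ until then. Moreover $L>0$ until $\vt=\pi$. Hence $\chi$ stays negative from that time until $\vt=\pi$.
\end{proof}

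\section{The linearized flow}\label{sec:lin}

\subsection{A Sturm system}

To a solution of the variational equation, tangent to the energy shell, we associate
\[
\psi=\ve c\,\delta p-s\,\delta P,\qquad D=-r\big(L\rho+\ve\,\delta\vp\big),\qquad\text{where }\rho=c\,\delta P+\ve s\,\delta p .
\]

\begin{lemma}\label{lem:jacobi}
The pair $(\psi,D)$ vanishes exactly on the multiples of the vector field \eqref{eq:motion}, and
\begin{equation}\label{eq:jacobi}
\dot\psi=D/r^3,\qquad \dot D=-g\psi .
\end{equation}
\end{lemma}
\begin{proof}
The vector field has $\psi=D=0$ and $\rho\ne0$. If $\psi=D=\rho=0$, the variation is zero by \eqref{eq:energy}. This proves the first claim.

Set $Z=-D/r$. From \eqref{eq:motion} we find $\dot\psi=-Z/r^2$ and $\dot\rho=L\psi/r^2+2\ve\,\delta r/r^3$. Varying $r^2\dot\vp=r(cp-\ve sP)$ and \eqref{eq:energy} gives
\[
\ve r^2\delta\dot\vp=-\ve L\,\delta r/r-\ve r\dot r\,\delta\vp+r(kcs\rho+g\psi),\qquad -\ve\,\delta r/r^2=\dot r\rho+L\psi/r .
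\]
With \eqref{eq:L}, these combine to $r\dot Z=g\psi-\dot rZ$.
\end{proof}

We call \emph{Jacobi fields} the non-zero solutions of \eqref{eq:jacobi}. For variations tangent to $\{y=0\}$ we have
\begin{equation}\label{eq:sec1}
\psi=\ve c\,\delta p,\qquad D=-x^2p\,\delta P,\qquad \delta X=-\frac p\ve\big(x^2(1+P^2)\psi+\ve cPD\big).
\end{equation}
For those tangent to $\{x=0,\ y>0\}$ we have
\begin{equation}\label{eq:sec2}
\psi=-\delta P,\qquad D=-\ve yL\,\delta p .
\end{equation}

The \emph{angle} of a nowhere vanishing pair of functions $z=(\psi,D)$ is a continuous determination $\theta$ of the polar angle of $(\psi,-D)$. Define
\[
E(z)=(E_1,E_2)=\big(\dot\psi-D/r^3,\ \dot D+g\psi\big),\qquad Q(z)=\psi E_2-DE_1 .
\]
Then
\[
\dot\theta=g\cos^2\theta+r^{-3}\sin^2\theta-Q(z)/|z|^2 .
\]
In particular the angle of a Jacobi field increases. We also get Sturm's comparison principle. If $Q(z)\ge0$ on a time interval, a Jacobi field whose angle is initially at least that of $z$ keeps this property. The final inequality is strict unless $Q(z)\equiv0$. The opposite statement holds if $Q(z)\le0$.

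\subsection{Comparison functions}

Set $\la=sP-\ve cp$, and note that $kcs\Pi-rg\la=\ve L$. Differentiating with the help of \eqref{eq:L}, we find:
\[
\begin{array}{ll}
z_1=(p,\,-y), & E(z_1)=(0,\,-ks^2p),\\[2pt]
z_2=(P,\,-\ve x), & E(z_2)=(0,\,kc^2P),\\[2pt]
z_3=(s,\,xL), & E(z_3)=(0,\,\ve L\Phi),\\[2pt]
z_4=(\la,\,L\Pi), & E(z_4)=(0,\,-\ve L),\\[2pt]
z_5=(krcs,\,r^2gL),\qquad & E(z_5)=(\ve\la,\,2\ve L\Pi).
\end{array}
\]
The pair $z_4$ comes from the generator of the rescaling used in Lemma~\ref{lem:light}, and it would be a Jacobi field at zero energy. We correct it in two ways, setting
\[
z^*=\Pi z_4+z_5,\qquad z^a=z_3+az_4\quad(a\in\R\text{ constant}).
\]
Since $E(z^*)=\ve z_4/r$, we arrive at the identities
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(z_1)&=-ks^2p^2, & Q(z^*)&=\ve^2L^2,\\
Q(z_2)&=kc^2P^2, & Q(z^a)&=\ve L(\Phi-a)(s+a\la).
\end{aligned}
\end{equation}
At a crossing, \eqref{eq:sec1} shows that $z_1$ spans the line $\{\delta u=0\}$. The line $\{\delta X=0\}$ is spanned by $(-\ve cP,\,x^2(1+P^2))$. So it contains $z^*$, and also $z^a$ if $a$ is the value of $P$ at that crossing.

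\begin{proposition}\label{prop:cone}
Consider an arc of type $(a)$, or an arc of type $(b)$ lying between two arcs of type $(a)$. At its initial crossing, all the entries of the matrix $DF$, in the coordinates $(X,u)$, are positive.
\end{proposition}
\begin{proof}
Assume $y>0$ on the arc. Let $\theta_0\in(-\pi,0)$ and $\theta_1\in(0,\pi)$ be the angles of $\{\delta X=0\}$ at its two ends. By \eqref{eq:sec1}, the quadrant $\{\delta X\le0,\ \delta u\le0\}$ corresponds to $[\theta_0,0]$ at the beginning and to $[\theta_1,\pi]$ at the end. The angle of $z_1$ goes from $0$ to $\pi$, so by \eqref{eq:Q} the Jacobi field starting at angle $0$ ends below $\pi$. It remains to show that the Jacobi field $J$ starting at $\theta_0$ ends above $\theta_1$.

\emph{Type $(a)$.} Assume $x>0$. The second component of $z^*$ is $L(\Pi^2+r^2g)$, which changes sign only at the turning point. There the first component equals $krs(gP^2+c^2)/c>0$. Thus the angle of $z^*$ goes from $\theta_0$ to $\theta_1$, and \eqref{eq:Q} gives the claim.

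\emph{Type $(b)$.} Assume that $x$ goes from negative to positive values, so that $L<0$. The statement is invariant under time reversal, since $F^{-1}=\mathcal RF\mathcal R$. We may therefore assume that $p\ge0$ on the light axis. Let $P^-$, $P_1$ and $P^+$ be the values of $P$ at the beginning, on the light axis and at the end. Set $a=\max\{P^-,0\}$. We follow $J$ in three stages.

\emph{Up to the light axis.} If $P^-\ge0$, then $z^a$ starts at angle $\theta_0$. We have $\la\ge0$, and $\Phi$ decreases from the value $a$, so $Q(z^a)\ge0$. On the light axis, the angle of $z^a$ belongs to $[0,\pi/2)$.

If $P^-<0$, then $|X|>2\ve^2$ at the beginning, by Lemma~\ref{lem:runs}$(i)$. Hence $\ve P^-/(x^2(1+P^2))>P^-/(\ve|x|)$ there, which means that $\theta_0$ exceeds the angle of $z_2$ in $(-\pi,0)$. The latter reaches $0$ on the light axis, where $z^0=(1,0)$.

In both cases, on the light axis the angle of $J$ is at least that of $z^a$, and it is non-negative.

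\emph{Up to the instant when $p=0$.} Here $L<0$ and $p\ge0$ imply $P>0$ and $\la>0$. The function $\Phi$ increases, and its final value is $(P^2-1)/(2P)$. By Lemma~\ref{lem:runs}$(ii)$,
\[
\Phi\le\frac{P_1^2-1}{2P_1}\le a .
\]
So $Q(z^a)\ge0$ again. When $p=0$, all the pairs $z^b$ with $b\ge0$ are positive multiples of $z_3$, with angle in $(-\pi/2,\pi/2)$.

\emph{Up to the final crossing.} If $P^+\ge0$, continue with $z^b$ for $b=P^+$. We have $\la\ge0$ and $\Phi<b$ before the end, so $Q(z^b)>0$. The angle of $z^b$ ends at $\theta_1$, and we are done.

If $P^+<0$, compare $J$ with $z_2$ from the light axis onwards. The angle of $z_2$ starts at $0$ and stays in $(0,\pi)$. It ends above $\theta_1$, because $X>2\ve^2$ at the final crossing, by the time reversal of Lemma~\ref{lem:runs}$(i)$.
\end{proof}

The pairs $z_1$ and $z_2$ provide a second family of cones. At a point with $x=0$, let $\mathcal K$ be the closed set of the pairs whose angle, modulo $\pi$, lies between $0$ and the angle of $\pm z_1$ in $(0,\pi)$. A \emph{half turn} is a piece of trajectory from the light axis to the light axis with exactly one crossing.

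\begin{lemma}\label{lem:K}
Along a half turn, the linearized flow maps $\mathcal K\setminus\{0\}$ into the interior of $\mathcal K$.
\end{lemma}
\begin{proof}
The angle of $\pm z_2$ goes from $0$ to $\pi$, and that of $\pm z_1$ from $(0,\pi)$ to $(\pi,2\pi)$. Apply \eqref{eq:Q}.
\end{proof}

\section{The stable manifold of the fundamental orbit}\label{sec:stable}

Consider a solution leaving a crossing with $\vp=0$ and $L>0$, and follow it as long as $L>0$. We record the numbers
\[
\xi_{2j}=P\ \text{ at }\vp=j\pi,\qquad \xi_{2j+1}=-p\ \text{ at }\vp=(j+\tfrac12)\pi\qquad(j\ge0).
\]
If the arc starting at $\vp=j\pi$ is not of type $(b)$, we set $\xi_{2j+1}=(-1)^j\infty$ and the sequence \emph{stops}. The central symmetry of the plane shifts the sequence by two places and changes its sign.

\begin{lemma}\label{lem:rule}
If $n\ge1$ and $\xi_n$ is finite, then $\operatorname{sign}(\xi_{n+1}-\xi_{n-1})=\operatorname{sign}\xi_n$.
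\end{lemma}
\begin{proof}
By symmetry it is enough to consider $\vp=0$ and $\vp=\pi/2$, modulo $2\pi$.

At $\vp=0$, let $W(P,p)\in\R\cup\{+\infty\}$ be the next term of the sequence. By reversibility the preceding term is $W(-P,p)$. The solutions of
\[
\frac{dp}{dP}=\frac{2pP}{\ve^2(1+P^2+p^2)},\qquad p>0,
\]
are even functions defined on $\R$. By \eqref{eq:sec1}, the tangent to their graphs, oriented by increasing $P$, is $z_2$. Take the Jacobi field starting at $z_2$, on an arc of type $(b)$. Comparison with $z_2$ and $-z_1$ shows that its angle on the light axis belongs to $(\pi,2\pi)$. By \eqref{eq:sec2}, $W$ has positive derivative along the graph wherever it is finite. By Lemma~\ref{lem:near}, $W\to+\infty$ at every boundary point of the set where it is finite. So this set, if non-empty, is an interval unbounded below. The claim follows.

At $\vp=\pi/2$ we have $P<0$. Let $U(P,p)$ be the next term, which is always finite. The preceding term is $U(P,-p)$. The solutions of
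\[
\frac{dP}{dp}=\frac{2\ve^2Pp}{1+P^2+p^2},\qquad P<0,
\]
are even and defined on $\R$. By \eqref{eq:sec2}, their tangent, oriented by increasing $p$, is $z_1$. The Jacobi field starting at $z_1$ reaches the crossing with angle in $(0,\pi)$. By \eqref{eq:sec1}, $U$ strictly decreases along these graphs. Since $\xi_n=-p$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gamma}
There is exactly one solution with $\xi_n=0$ for every $n$. It is a hyperbolic periodic orbit $\gamma$, and its stable direction on the light axis lies outside $\mathcal K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fall}, $U(P,0)$ tends to $-\infty$ as $P\to-\infty$ and to $+\infty$ as $P\to0^-$. A variation with $\delta p=0$ starts at angle $0$, modulo $\pi$. By comparison with $z_1$, it reaches the crossing with angle in $(0,\pi)$. Hence $\partial_PU(P,0)\neq0$, and $U(\cdot,0)$ has exactly one zero. The corresponding solution is orthogonal to both axes, so it closes up by reflection. Its linearized return map has determinant $1$ and, by Lemma~\ref{lem:K}, a strictly invariant cone. This gives the remaining claims.
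\end{proof}

We call a solution \emph{positive} if its sequence stops at $+\infty$ or has two consecutive positive terms. We define \emph{negative} solutions in the same way, and call all the others \emph{neutral}. By Lemma~\ref{lem:rule}, after two consecutive terms of the same sign all later terms have that sign, and $|\xi_{n+2}|>|\xi_n|$. In particular, no solution is both positive and negative.

\begin{proposition}\label{prop:stable}
Positive solutions and negative solutions form open sets. Every neutral solution tends to $\gamma$. Near any of its points, the set of neutral crossings is an analytic curve, which the flow carries into the local stable manifold of $\gamma$.
\end{proposition}
\begin{proof}
Openness is clear unless the sequence stops at a collision, say with the value $+\infty$. In that case, by Lemma~\ref{lem:near}$(ii)$, a nearby sequence either stops at $+\infty$ or has two consecutive positive terms.

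Take a neutral solution other than $\gamma$. If a term vanished, Lemma~\ref{lem:rule} would produce two consecutive terms equal to zero or of the same sign. So the signs alternate, and Lemma~\ref{lem:rule} gives $|\xi_{n+2}|<|\xi_n|$. Thus the even and the odd terms converge.

At $\vp=\pi/2$ modulo $2\pi$, both $p$ and $U(P,p)$ are bounded. By Lemma~\ref{lem:fall}, these states stay in a compact subset of $\{P<0\}$. The sequence of a limit state does not stop, by Lemmas~\ref{lem:types} and~\ref{lem:near}. It has period two, so it vanishes by Lemma~\ref{lem:rule}. Hence the solution tends to $\gamma$.

The same compactness shows that a state is close to $\gamma$ whenever $p$ and $U(P,p)$ are small. Since $|\xi_{n+2}|\le|\xi_n|$, all neutral solutions close to the given one stay close to $\gamma$ after a fixed time. They therefore enter its local stable manifold, which is analytic. Conversely, a solution that enters this manifold without stopping has $\xi_n\to0$, so it is neutral.
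\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Positive entropy}

Let $\mathcal T$ be the surface of the turning points with $\vp\in(-\pi/2,0)$. It is transversal to the flow by \eqref{eq:L}, and $(\vp,P)$ are global coordinates on it. Time reversal acts as $(\vp,P)\mapsto(\vp,-P)$, and the states at rest form the line $\{P=0\}$. We classify a point of $\mathcal T$ according to its next crossing, and we denote by $\mathcal N$ the closed set of neutral points.

\emph{Step 1: a neutral brake orbit.} By Lemma~\ref{lem:light}, $(\vp,0)$ is negative for $\vp$ close to $-\pi/2$. For $\vp$ close to $0$ it is positive, because either $\xi_1=+\infty$, or $\xi_1,\xi_2>0$ by Lemma~\ref{lem:heavy}. By Proposition~\ref{prop:stable} and connectedness, some point $(\vp_0,0)$ is neutral. Its orbit $\beta$ tends to $\gamma$ in the future. Being a brake orbit, it tends to the reversed orbit $\bar\gamma$ in the past.

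\emph{Step 2: the curve $\mathcal N$ is transversal to $\{P=0\}$.} The tangent to $\{P=0\}$ has $\psi=0$, as do $z_2$ and $-z_1$ at the brake point. All three may be given the angle $\pi/2$. By \eqref{eq:Q}, the corresponding Jacobi field belongs to $\mathcal K$ when $\beta$ first meets the light axis. By Lemma~\ref{lem:K}, it does so at all later passages. The tangent to $\mathcal N$ approaches instead the stable direction of $\gamma$, which lies outside $\mathcal K$.

Hence, near $(\vp_0,0)$, the set $\mathcal N$ is an analytic graph $\vp=f(P)$. It lies in the stable manifold of $\gamma$, while the graph $\vp=f(-P)$ lies in the unstable manifold of $\bar\gamma$. The function $f(P)-f(-P)$ is odd and analytic. So the two graphs cross topologically, unless $f$ is even.

\emph{Step 3: $f$ is not even.} In the section $\{x=0\}$, let $\Gamma$ be an arc of the local stable curve of $\gamma$ joining a point of $\gamma$ to a point of $\beta$. We follow $\Gamma$ backwards in time. The orbit $\beta$ makes a certain number $m$ of half turns, and then passes through one more crossing before reaching its brake point.

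We claim that all the points of $\Gamma$ make these $m$ half turns. Suppose that they all make the first $i<m$. The tangent to $\Gamma$ lies outside $\mathcal K$, and by Lemma~\ref{lem:K} it stays outside going backwards. The proof of that lemma confines its angle, after one more half turn, to an interval of length $\pi$ on which $D\ne0$, independent of the point of $\Gamma$. By \eqref{eq:sec2}, the value of $p$ after $i+1$ half turns has a derivative of one fixed sign along $\Gamma$, wherever it is defined. By Lemma~\ref{lem:near}, it tends to one fixed infinite limit at all boundary points of its domain. Such a domain cannot have both a right and a left boundary point. As it contains the two ends of $\Gamma$, it is the whole of $\Gamma$. This proves the claim.

Going backwards, the arc after the next crossing is of type $(b)$ for $\gamma$ and of type $(a)$ for $\beta$. Let $\Gamma'$ be the maximal subarc of $\Gamma$, containing the point of $\beta$, on which it is of type $(a)$. At the other end of $\Gamma'$ it is a collision arc. The turning points over $\Gamma'$ form an analytic curve in $\mathcal N$, along which $\vp\to-\pi/2$ by Lemma~\ref{lem:near}$(i)$.

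Suppose that $f$ is even. Then the reversed points of this curve are neutral near $(\vp_0,0)$. Since $\mathcal N$ is closed and locally an analytic curve, they are all neutral. But one of two reversed points has $P\le0$, and by Lemma~\ref{lem:light} it is negative if $\vp$ is close to $-\pi/2$. This is a contradiction.

\emph{Step 4: conclusion.} Take the quotient by the two reflections, which identifies $\gamma$ with $\bar\gamma$. The return map to $\{x=0\}$ then has a hyperbolic fixed point whose stable and unstable manifolds cross topologically. We apply the theorem of Burns and Weiss \cite{BW}: if this happens for a $\mathcal C^1$ diffeomorphism, then some iterate has a compact invariant set which admits the full shift on two symbols as a topological factor. Their construction takes place in a neighbourhood of the closure of the homoclinic orbit. There our map is an analytic local diffeomorphism, injective and with bounded return time. Suspending the invariant set and lifting it to the energy shell proves $(i)$. \qed

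\subsection{Uniqueness}

We order $\Sigma^+$ and $\Sigma^-$ componentwise. A piecewise smooth path is \emph{increasing} if its velocity is non-zero and has non-negative components. Let $\Sigma_a^\pm\subset\Sigma^\pm$ be the open set of the points whose next arc is of type $(a)$. Then $F\Sigma_a^\pm=\mathcal R\Sigma_a^\pm$ consists of the points whose preceding arc is of type $(a)$.

\emph{Step 1: an increasing path in $\Sigma^+$ which starts in $\Sigma_a^+$ stays in it.} As long as it does, its image is increasing by Proposition~\ref{prop:cone}. A first exit point would have a collision arc, so $x\to0$ along the image by Lemma~\ref{lem:near}. Along the image, $P$ is bounded below by monotonicity. It is bounded above because $P$ decreases on arcs with $x>0$. Hence $X\to0$, whereas $X$ is positive and increasing. This is a contradiction. Symmetrically, $\Sigma_a^-$ is stable under decreasing $X$ and $u$.

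\emph{Step 2: an increasing path in $\mathcal R\Sigma_a^-$ which starts in $F^{-1}\Sigma_a^+$ stays in it.} As long as it does, its image is increasing by Proposition~\ref{prop:cone}. By Step 1, a first exit point would again have a collision arc. The mirror image of Lemma~\ref{lem:near}$(ii)$ then gives $P\to-\infty$ along the image, which is impossible. The symmetric statement holds for passages from $\Sigma^+$ to $\Sigma^-$, starting from the upper end of the path.

\emph{Step 3: a rectangle with a single future.} Suppose that $\zeta\ne\zeta'$ have the same code $(\sigma_j)$, without isolated symbols. Reversing time and exchanging the points if necessary, we may assume $\zeta\le\zeta'$. If $\sigma_1=\sigma_0$, join them by any increasing path. If $\sigma_1\neq\sigma_0$, both points belong to $\mathcal R\Sigma_a^{\sigma_0}$, and we choose the path inside this set. By Step 1, this can be done by moving first in $X$ and then in $u$ when $\sigma_0=+$, and in the opposite order when $\sigma_0=-$.

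Every later change of sign in the code is preceded and followed by an arc of type $(a)$. So Steps 1 and 2 apply inductively. All the points of the path have the same future symbols, and all its images are strictly increasing in both coordinates.

Choose $j\ge1$ with $\sigma_{j+1}=\sigma_j$. Let $B$ be the closed rectangle with opposite vertices $F^j\zeta$ and $F^j\zeta'$. It has positive area $|B|$, and each of its points lies on an increasing path between these vertices. By the same induction, all the forward iterates of $F$ are smooth on $B$, and $DF$ has positive entries along every orbit starting in $B$.

\emph{Step 4: such a rectangle cannot exist.} Write $DF=(m_{il})$ and $(v_n,w_n)=DF^n(1,0)$. Horizontal segments of $B$ are mapped to increasing curves, along which $u$ varies by at most $\pi$. Hence
\begin{equation}\label{eq:area}
\int_Bw_n\,dX\,du\le\pi^2\qquad\text{for every }n .
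\end{equation}
Since $\det DF=1$, evaluating the entries at the $n$-th iterate we have
\[
v_{n+1}w_{n+1}\ge(1+2m_{12}m_{21})\,v_nw_n,\qquad w_{n+1}\ge2\sqrt{m_{21}m_{22}\,v_nw_n}.
\]
By Poincar\'e recurrence almost every point of $B$ returns to $B$ infinitely often, and $m_{12}m_{21}$ has a positive minimum on $B$. So $v_nw_n\to\infty$ almost everywhere on $B$.

Choose $\delta>0$ such that the set $\{0<m_{21}m_{22}<\delta\}$ has area less than $|B|/2$. As $F$ preserves area, for each $n$ we have $w_{n+1}\ge2\sqrt{\delta v_nw_n}$ on at least half of $B$. This contradicts \eqref{eq:area} for large $n$, and proves uniqueness.

Finally, if the code of $\zeta$ has period $n$, uniqueness gives $F^n\zeta=\zeta$. By Proposition~\ref{prop:cone}, the matrix $DF^n(\zeta)$ has positive entries. Its determinant is $1$, so its trace exceeds $2$. This completes the proof of $(ii)$. \qed

\section{Codes with isolated symbols}\label{sec:rest}

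An isolated symbol corresponds to two consecutive arcs of type $(b)$. For such arcs Lemma~\ref{lem:runs} is not available, and Proposition~\ref{prop:cone} does not apply. Lemma~\ref{lem:K} gives invariant cones along any string of isolated symbols. However, we have not matched these cones with those of Proposition~\ref{prop:cone} where the string meets a repeated symbol.

Broucke's orbits indicate that no such matching is possible for all $\mu>1$. Uniqueness for codes with isolated symbols, in particular at the mass ratios of silicon and germanium, is not decided here. Part $(ii)$ shows that, at any mass ratio, a counterexample to the conjecture or a non-hyperbolic periodic orbit must have an isolated symbol in its code.

\end{document}
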